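\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary decomposition of local cohomology tables]
{An elementary decomposition of local cohomology tables of sequentially almost Cohen-Macaulay modules}
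\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meng determined generators and extremal rays for the cone of local cohomology tables of sequentially almost Cohen-Macaulay modules over a polynomial ring, starting from the Boij-S\"oderberg decomposition of Betti tables. We give a short proof, over any field, that does not use this decomposition. It rests on two inequalities for the Hilbert function of the kernel of a map of free modules, and its generators are cokernels of explicit banded matrices.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a field and give $R=k[x_1,\ldots,x_n]$ the standard grading. The Betti table of a finitely generated graded $R$-module is a positive rational combination of Betti tables of Cohen-Macaulay modules with pure resolutions. For Cohen-Macaulay modules this was conjectured by Boij and S\"oderberg \cite{BS1} and proved by Eisenbud and Schreyer \cite{ES1}, after pure resolutions had been constructed in characteristic $0$ in \cite{EFW}. The general case is in \cite{BS2}. Cohomology tables of coherent sheaves have a similar decomposition, with possibly infinitely many terms \cite{ES2}.

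For local cohomology tables $H^\bullet(M)$, De Stefani and Smirnov \cite{DS} found the extremal rays in dimension at most $2$ and showed that they generate the cone. Caviglia and De Stefani \cite{CD} extended this to modules of $E$-depth at least $n-2$. Meng \cite{Meng} then treated the sequentially almost Cohen-Macaulay (saCM) modules of Definition \ref{def-sacm}, and found that for $n\geq3$ the extremal rays no longer suffice. The purpose of this paper is to give a simpler proof of that theorem.

To state it, regard $S_e=k[x_1,\ldots,x_e]$ as a quotient of $R$ for $0\leq e\leq n$. For $1\leq s\leq e$ and $m\geq1$, consider the $m\times(m+s-1)$ matrix
\[
\phi_{s,m}=\begin{pmatrix}
x_1&\cdots&x_s&&\\
&\ddots&&\ddots&\\
&&x_1&\cdots&x_s
\end{pmatrix}:S_e(-1)^{m+s-1}\longrightarrow S_e^m,
\]
and let $W_{e,s,m}$ be the cokernel of its dual $S_e^m\to S_e(1)^{m+s-1}$. These are the matrices that define the Schwarzenberger bundles \cite{Schw}. With $a$ ranging over $\ZZ$, put
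\begin{align*}
\cA'&=\{S_e(a): 0\leq e\leq n\}\cup\{W_{e,s,m}(a): 2\leq s\leq e\leq n,\ m\geq1\},\\
\cA&=\{S_e(a): 0\leq e\leq n\}\cup\{W_{e,e,m}(a): 2\leq e\leq n,\ m\geq1\}.
\end{align*}

\begin{headthm}[{\cite[Theorem A]{Meng}}]\label{thmA}
Let $C$ be the cone generated by the local cohomology tables of saCM $R$-modules.
\begin{enumerate}
\item The modules in $\cA'$ are saCM, and their tables generate $C$.
\item The vertices of $C$ are the positive multiples of the tables of the modules in $\cA$.
\item If $2\leq s<e\leq n$, the table of $W_{e,s,m}(a)$ is not a positive linear combination of vertices. Hence for $n\geq3$ the vertices do not generate $C$.
\end{enumerate}
\end{headthm}

In \cite{Meng} the two sets are called $A'_M$ and $A_M$ and are defined through Auslander transposes. Remark \ref{rem-compare} checks that they give the same rays as $\cA'$ and $\cA$. The following consequence is also recovered.

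\begin{headthm}[{\cite[Theorem B]{Meng}}]\label{thmB}
For $n\geq3$, the vertices of the cone $C_H$ of local cohomology tables of all finitely generated graded $R$-modules do not generate $C_H$.
\end{headthm}

The substance of Theorem \ref{thmA} is part (1). The proof in \cite{Meng} applies the decomposition theorem of \cite{ES1,BS2} to the transpose of a module of projective dimension $1$. It therefore depends on pure resolutions of all types, on supernatural bundles, and on the facets of the Boij-S\"oderberg fan. The resulting pure tables are then decomposed a second time, by closing gaps in their degree sequences. We use none of these steps. We encode a table by two Laurent polynomials and subtract generators from it until nothing is left. Two inequalities keep the coefficients nonnegative. One is immediate, and the other follows from the left and right exactness of the outer homology of a three-term complex. Apart from basic facts on depth and local duality, the only result quoted is the classical exactness of two complexes in the Eagon-Northcott family.

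Several ideas are borrowed. Greedy subtraction comes from \cite{BS1}, and lowering the codimension at the end of the chain comes from \cite{BS2}. Proving an inequality by tensoring with a pure resolution is the method of \cite{ES1}, and Lemma \ref{lem-ineq} is an elementary instance of it. The splitting along the dimension filtration, the passage to the dual map, the growth argument for (3) and the deduction of Theorem \ref{thmB} follow \cite{Meng}. Our contribution is the pair of functionals \eqref{eq-func}, the short proof of their positivity, and the resulting direct proof of (1). The vertices are then recognized from the supports of their tables.

\subsection*{Outline}
Section \ref{sec-not} fixes the notation. Section \ref{sec-filt} reduces the decomposition to modules of projective dimension at most $1$. Section \ref{sec-pd} decomposes their tables and ends with the proofs of Theorems \ref{thmA} and \ref{thmB}.

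\section{Notations}\label{sec-not}
\begin{setup}
All modules are finitely generated and graded, apart from local cohomology modules, and all maps have degree $0$. We write $\m$ for the graded maximal ideal and $HS(X)$ for the Hilbert series of $X$. Rational functions are expanded in increasing powers of $t$. The coefficient of $t^j$ in $f$ is $f_j$ or $[t^j]f$, and $f_{\leq j}=\sum_{i\leq j}f_it^i$.
\end{setup}

\subsection{Tables and cones}
The table $H^\bullet(M)$ has entry $\dim_kH^i_\m(M)_j$ in row $i$ and column $j$. Its \emph{support} is the set of positions of its nonzero entries. A set of tables \emph{generates} the cone of its finite linear combinations with nonnegative rational coefficients. A nonzero element $w$ of a cone is a \emph{vertex} if, whenever $w$ is a sum of two elements of the cone, both are multiples of $w$. Since tables are nonnegative, each term of a positive linear combination is supported inside the support of the sum.

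\subsection{The pair of a map}
Let $\phi:G\to F$ be a map of free $S_e$-modules, with kernel $K$ and cokernel $N$. Its \emph{pair} $v(\phi)=(p,\kappa)$ consists of the Laurent polynomials
\[
p=(1-t)^e\bigl(HS(F)-HS(G)\bigr),\qquad \kappa=(1-t)^eHS(K).
\]
Thus
\begin{equation}\label{eq-KN}
HS(K)=\frac{\kappa}{(1-t)^e},\qquad HS(N)=\frac{p+\kappa}{(1-t)^e}.
\end{equation}
Suppose that an $S_e$-module $M$ has a free resolution $0\to F^*\xrightarrow{\phi^*}G^*\to M\to0$. Then $K=M^*$ and $N=\Ext^1_{S_e}(M,S_e)$. The module $N$ is torsion, so $p(1)+\kappa(1)=0$. By local duality, the only rows of $H^\bullet(M)$ that can be nonzero are
\begin{equation}\label{eq-dual}
\dim_kH^e_\m(M)_j=\dim_kK_{-e-j},\qquad \dim_kH^{e-1}_\m(M)_j=\dim_kN_{-e-j}.
\end{equation}
So, for fixed $e$, the table of $M$ and the pair $v(M):=v(\phi)$ determine each other linearly. Note that $v(M(d))=t^dv(M)$.

\section{The dimension filtration}\label{sec-filt}
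For an $R$-module $M$, let $D_e$ be the largest submodule of dimension at most $e$, with $D_{-1}=0$. This is Schenzel's dimension filtration \cite{Sch}.

\begin{definition}[\cite{Meng}]\label{def-sacm}
The module $M$ is \emph{saCM} if $\depth(D_e/D_{e-1})\geq e-1$ for every $e$ with $D_e\neq D_{e-1}$.
\end{definition}

\begin{lemma}[\cite{Meng}]\label{lem-split}
If $M$ is saCM, then $H^\bullet(M)=\sum_{e=0}^nH^\bullet(D_e/D_{e-1})$.
\end{lemma}
\begin{proof}
The connecting map $H^j_\m(D_e/D_{e-1})\to H^{j+1}_\m(D_{e-1})$ has zero source for $j<e-1$ and zero target for $j\geq e-1$. Hence $H^\bullet(D_e)=H^\bullet(D_{e-1})+H^\bullet(D_e/D_{e-1})$.
\end{proof}

\begin{remark}[compare {\cite[Lemma 2.2]{DS}}]\label{rem-norm}
Extending $k$ changes neither the table of a given module nor the tables of the modules in $\cA'$. So, when decomposing the table of a module $M$ with $\dim M\leq e$, we may assume that $k$ is infinite. Then $M$ is finite over a subring isomorphic to $S_e$, generated by $e$ general linear forms, and has the same local cohomology over this subring. By the Auslander-Buchsbaum formula, $M$ is free over $S_e$ if $\depth M\geq e$, and has projective dimension at most $1$ if $\depth M\geq e-1$.
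\end{remark}

\section{Modules of projective dimension at most 1}\label{sec-pd}

\subsection{The generators}
We use the cases $i=1,2$ of the following classical result. The case $i=1$ is the Buchsbaum-Rim complex.

\begin{theorem}[{\cite[Section A2.6, Theorem A2.10]{Eis}}]\label{thm-EN}
Let $B\to A$ be a map of free modules of ranks $m+s-1$ and $m$ over a polynomial ring, with $B$ generated in degree $1$ and $A$ in degree $0$. Suppose its maximal minors generate an ideal of codimension $s$. For $1\leq i\leq s$, the $i$-th symmetric power of its cokernel has a free resolution of length $s$ whose $j$-th term is
\[
\begin{array}{lll}
\bigwedge^jB\otimes\Sym^{i-j}A,&\text{generated in degree }j,&\text{for }0\leq j\leq i,\\[3pt]
\bigwedge^{m+j-1}B\otimes(\Sym^{j-i-1}A)^*,&\text{generated in degree }m+j-1,&\text{for }i<j\leq s.
\end{array}
\]
\end{theorem}

This applies to $\phi_{s,m}$. Indeed, at a point where $x_l$ is the first of $x_1,\ldots,x_s$ that does not vanish, columns $l,\ldots,l+m-1$ form an invertible triangular matrix. So the maximal minors vanish exactly on $x_1=\cdots=x_s=0$, and this subspace is the support of $\coker\phi_{s,m}$. In particular $\phi_{s,m}^*$ is injective.

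Put $v_{s,m}=v(W_{e,s,m})=(p,\kappa)$. Theorem \ref{thm-EN} with $i=1$ gives:
\begin{enumerate}
\item[(G1)] $p=m-(m+s-1)t$.
\item[(G2)] The exponents in $\kappa$ lie in $[m+1,m+s-1]$, and $\kappa_{m+1}>0$ if $s\geq2$.
\item[(G3)] $p+\kappa$ is divisible by $(1-t)^s$ and has degree at most $m+s-1$.
\end{enumerate}
Here $v_{1,m}$ is $m$ times the pair of a module with the same table as $S_{e-1}(1)$. For $s\geq2$ we also put $v_{s,0}=(s-1)(-t,t)$. This is the pair of $S_e(1)^{s-1}$, and it satisfies (G1)--(G3) with $m=0$.

\subsection{Two inequalities}
Let $v=(p,\kappa)$ be any pair of Laurent polynomials and let $d\leq c$ be integers. With $h=t^{-d}(p_{\leq d+1}+\kappa)$, define the linear functionals
\begin{equation}\label{eq-func}
\alpha^s_{d,c}(v)=[t^{c-d}]\frac{h}{(1-t)^s}\quad(s\geq1),\qquad
\beta^s_{d,c}(v)=[t^{c-d}]\frac{h''}{(1-t)^{s-2}}\quad(s\geq2),
\end{equation}
where $h''$ is the second derivative. Put $f=h/(1-t)^s$, $a=c-d+1$ and $b=a+s-1$. Since $h''/(1-t)^{s-2}=(1-t)^2f''-2s(1-t)f'+s(s-1)f$, we have
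\begin{equation}\label{eq-three}
\alpha^s_{d,c}(v)=f_{a-1},\qquad
\tfrac12\beta^s_{d,c}(v)=\tbinom{a+1}{2}f_{a+1}-ab\,f_a+\tbinom b2f_{a-1}.
\end{equation}

\begin{lemma}\label{lem-ineq}
Let $\phi:G\to F$ be any map of free $S_s$-modules. For all $d\leq c$, the functionals $\alpha^s_{d,c}$ and (if $s\geq2$) $\beta^s_{d,c}$ are nonnegative on $v(\phi)$.
\end{lemma}
\begin{proof}
After a twist, $d=0$. Write $F=F^-\oplus F^+$ and $G=G^-\oplus G^+$, where the first summands are generated in degrees $\leq1$ and the second in degrees $\geq2$. Let $U=\phi(G)$. Then
\[
f=HS(F^-)-HS(G^-)+HS(\ker\phi)=HS(F^-)+HS(G^+)-HS(U).
\]
Since $\phi(G^-)\subset F^-$, we have $U\subset F^-+\phi(G^+)$. So $f$ has nonnegative coefficients, which settles $\alpha$.

For $\beta$, apply Theorem \ref{thm-EN} with $i=2$ to $\phi_{s,a}$ over $S_s$, and keep the first three terms of the resolution:
\[
L:\qquad S_s(-2)^{\binom b2}\longrightarrow S_s(-1)^{ab}\longrightarrow S_s^{\binom{a+1}2}.
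\]
Then $H_1(L)=0$, and $H_2(L)$ vanishes in degrees $\leq a+1$. The module $H_0(L)$ has finite length, and the generators in its resolution have degree at most $a+s-1$. Its Hilbert series is therefore a polynomial of degree at most $a-1$.

For a module $X$, put $\ell_j(X)=\dim_kH_j(L\otimes X)_{a+1}$ and $\chi=\ell_0-\ell_1+\ell_2$. Computing this Euler characteristic on the terms of $L\otimes X$ and comparing with \eqref{eq-three} gives
\[
\tfrac12\beta^s_{0,c}(v(\phi))=\chi(F^-)+\chi(G^+)-\chi(U).
\]
Now $\ell_j(S_s(-i))=\dim_kH_j(L)_{a+1-i}$. So only $\ell_2$ can be nonzero on $F^-$ and $G^-$, and only $\ell_0$ can be nonzero on $F^+$ and $G^+$. The functor $H_0(L\otimes-)$ preserves the surjection $G\to U$, and $H_2(L\otimes-)$ preserves the injection $U\to F$. Hence
\[
\chi(U)\leq\ell_0(U)+\ell_2(U)\leq\ell_0(G)+\ell_2(F)=\chi(G^+)+\chi(F^-).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor-ineq}
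Let $k$ be infinite and let $\phi$ be a map of free $S_e$-modules. There is an integer $c_0$ such that, for $s<e$, $c\geq c_0$ and all $d\leq c$, the functionals \eqref{eq-func} are nonnegative on $v(\phi)$.
\end{corollary}
\begin{proof}
Let $v(\phi)=(p,\kappa)$ and $N=\coker\phi$. Reducing modulo $e-s$ general linear forms gives a map $\bar\phi$ over $S_s$ with pair $(p,\bar\kappa)$. Multiplication by a general linear form on a module has a kernel of finite length. Hence
\[
\frac{\bar\kappa-\kappa}{(1-t)^s}=HS(\coker\bar\phi)-(1-t)^{e-s}HS(N)
\]
is a Laurent polynomial. Let $c_0$ exceed its degree for each $s<e$. By \eqref{eq-three}, the functionals depend only on the coefficients of $t^c,t^{c+1},t^{c+2}$ in $(p_{\leq d+1}+\kappa)/(1-t)^s$. For $c\geq c_0$ they therefore agree on $v(\phi)$ and $v(\bar\phi)$, and Lemma \ref{lem-ineq} applies.
\end{proof}

\subsection{The decomposition}
\begin{proposition}\label{prop-dec}
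Let $2\leq e\leq n$ and let $M$ be an $R$-module with $\dim M\leq e$ and $\depth M\geq e-1$. Then $H^\bullet(M)$ lies in the cone generated by the tables of the modules $S_{e-1}(a)$, $S_e(a)$ and $W_{e,s,m}(a)$ with $2\leq s\leq e$.
\end{proposition}
\begin{proof}
By Remark \ref{rem-norm}, we may assume that $k$ is infinite and that $M$ is an $S_e$-module of projective dimension at most $1$. Let $v=v(M)$ and take $c_0$ from Corollary \ref{cor-ineq}. Choose $T\geq c_0+e$ larger than all exponents in $v$. For $d\leq c\leq T$ with $d<T$, put
\[
s(c)=\min\{e,\,T+1-c\},\qquad w_{d,c}=t^d\,v_{s(c),\,c-d}.
\]
It suffices to write $v$ as a nonnegative combination of the $w_{d,c}$. These pairs have no exponent above $T$. For $s=s(c)$ we have $s=e$ or $c\geq c_0$, so Lemma \ref{lem-ineq} and Corollary \ref{cor-ineq} show that $\alpha^s_{d,c}$ and $\beta^s_{d,c}$ are nonnegative on $v$.

On the other hand, \emph{these functionals vanish on every $w_{d',c'}$ with $d'\leq d$ and $c'\leq c$.} Indeed, by (G1) the truncation in the definition of $h$ removes nothing. We have $s(c')\geq s$ and $c'+s(c')\leq c+s$. So by (G3), $h$ is divisible by $(1-t)^s$ and has degree at most $c-d+s-1$. Both quotients in \eqref{eq-func} are then Laurent polynomials of degree less than $c-d$.

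A \emph{state} consists of integers $d\leq c\leq T$ and a remainder $r=(q,\rho)$ such that:
\begin{enumerate}
\item[(a)] $v-r$ is a nonnegative combination of the $w_{d',c'}$ with $d'\leq d$ and $c'\leq c$;
\item[(b)] $q$ has no term of degree $<d$, and $\rho$ has no term of degree $\leq c$;
\item[(c)] $q_d\geq0$ and $\rho_{c+1}\geq0$.
\end{enumerate}
We start with $r=v$ and $d=c\ll0$. Given a state with $d<T$, we construct one in which $d+c$ is larger by $1$.

The entry of $w_{d,c}$ in the position of $q_d$ is positive if $d<c$ and zero otherwise. Its entry in the position of $\rho_{c+1}$ is positive if $c<T$ and zero otherwise. At least one of them is positive, since $d<T$. Subtract from $r$ the largest multiple of $w_{d,c}$ that preserves (c). This also preserves (a) and (b). With $s=s(c)$, the two functionals take the same values on $r$ as on $v$, by (a). One of the following now holds.

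\emph{Case 1: $d<c$ and $q_d=0$.} For the pair $r$ we have $h=q_{d+1}t$ plus terms of degree greater than $c-d$. Hence
\[
0\leq\alpha^s_{d,c}(r)=\tbinom{c-d+s-2}{s-1}\,q_{d+1}.
\]
So $q_{d+1}\geq0$, and we may replace $d$ by $d+1$.

\emph{Case 2: $c<T$ and $\rho_{c+1}=0$.} Here $s\geq2$. The second derivative kills $t^{-d}q_{\leq d+1}=q_d+q_{d+1}t$, so
\[
0\leq\beta^s_{d,c}(r)=(c-d+2)(c-d+1)\,\rho_{c+2}.
\]
So $\rho_{c+2}\geq0$, and we may replace $c$ by $c+1$.

After finitely many steps $d=c=T$. As $r$ has no exponent above $T$, (b) gives $r=(q_Tt^T,0)$. The sum of the two components vanishes at $t=1$ for $v$ and for every $w_{d',c'}$, hence also for $r$. Thus $r=0$.
\end{proof}

\subsection{The vertices}
We will use that a nonzero Laurent polynomial divisible by $(1-t)^s$ has at least $s+1$ terms, which follows from the Vandermonde determinant.

\begin{proof}[Proof of Theorem \ref{thmA}]
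(1) The modules $S_e(a)$ are Cohen-Macaulay. For $s\geq2$, the $S_e$-module $W_{e,s,m}$ has projective dimension $1$, so its associated primes have height at most $1$. It is free at all such primes, so it is torsion-free. It is therefore its own only nonzero factor $D_e/D_{e-1}$, and it is saCM.

Now let $M$ be saCM. By Lemma \ref{lem-split} it suffices to treat $D_e/D_{e-1}$. For $e\geq2$, apply Proposition \ref{prop-dec}. For $e\leq1$ this factor is zero or Cohen-Macaulay of dimension $e$, so by Remark \ref{rem-norm} its table is a sum of tables of modules $S_e(a)$.

(2) By (1), every vertex is a multiple of the table of a module in $\cA'$. For $2\leq s<e$ and $m\geq1$ we have
\[
(m+s)\,v_{s,m}=(s-1)\,v_{s+1,m}+m\,v_{s,m+1}.
\]
Indeed, the first components agree by (G1). The difference of the second components is then divisible by $(1-t)^s$ by (G3). It has at most $s$ terms by (G2), so it is zero. The two pairs on the right are not proportional, so the table of $W_{e,s,m}(a)$ is not a vertex.

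Let $w$ be the table of a module in $\cA$. To show that $w$ is a vertex, it is enough by (1) to show that the modules in $\cA'$ with table supported inside the support of $w$ have linearly independent tables. We read supports from \eqref{eq-dual} and Theorem \ref{thm-EN}. For $W_{e,s,m}(d)$ with $s\geq2$, the module $K$ begins in degree $d+m+1$, while $N$ begins in degree $d$ and has dimension $e-s$. If $s=e$, then $N$ ends in degree $d+m-1$, by \eqref{eq-KN}.

If $w=H^\bullet(S_e(a))$, then $w$ has a single nonzero row. So only the modules $S_e(a')$ qualify, and their tables are independent.

If $w=H^\bullet(W_{e,e,m}(d))$, then $w$ lies in rows $e-1$ and $e$, and row $e-1$ has finite support. So only modules $S_e(a)$ and $W_{e,e,m'}(d')$ can qualify. For the latter, comparing the ends of $N$ gives $d'+m'\leq d+m$, and comparing the beginnings of $K$ gives $d'+m'\geq d+m$. Thus $d'$ determines $m'$, and the modules $N$ of the qualifying $W_{e,e,m'}(d')$ begin in distinct degrees. The $S_e(a)$ have $N=0$, and their modules $K$ begin in distinct degrees. This proves the independence.

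(3) A decomposition of $H^\bullet(W_{e,s,m}(a))$ into vertices is supported in rows $e-1$ and $e$. So it involves only twists of $S_e$, $W_{e,e,m'}$ and $S_{e-1}$. Over $S_e$, the module $N$ of each of these has finite length or dimension $e-1$. A finite positive combination of their Hilbert functions is eventually zero or eventually a polynomial of degree $e-2$. For $W_{e,s,m}(a)$, however, $N$ has dimension $e-s$, and $0<e-s<e-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $H^\bullet(W_{3,2,1})$ is a positive combination of vertices of $C_H$. Each of them is supported in rows $2$ and $3$. So each is a positive combination of tables of modules of dimension at most $3$ and depth at least $2$, and lies in $C$ by Proposition \ref{prop-dec}. A vertex of $C_H$ that lies in $C\subset C_H$ is a vertex of $C$. This contradicts Theorem \ref{thmA}(3).
\end{proof}

\begin{remark}\label{rem-compare}
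We compare $\cA$ and $\cA'$ with the sets $A_M$ and $A'_M$ of \cite[Section 4]{Meng}. Besides the modules $S_e(a)$, those sets consist of the $S_e$-modules $M$, for $2\leq e\leq n$, of projective dimension $1$ and without free summand, whose transpose $N=\Ext^1_{S_e}(M,S_e)$ is pure of type
\[
(d,\ d+1,\ d+m+1,\ \ldots,\ d+m+s-1),\qquad m\geq1.
\]
Here $2\leq s\leq e$ for $A'_M$. For $A_M$ either $s=e$, or $s=1$, which means the type $(d,d+1)$. ``Pure'' includes Cohen-Macaulay, as is implicit in the formula for the Betti numbers of $N$ used in \cite{Meng}.

Let $\phi:G\to F$ be dual to the minimal resolution of $M$. Then $M$ has no free summand exactly when $M^*=\ker\phi\subset\m G$, that is, when $\phi$ presents $N$ minimally. So Theorem \ref{thm-EN} shows that $W_{e,s,m}(d)$ is a module of the above kind. For any other such $M$ of the same type, $p+\kappa$ is divisible by $(1-t)^s$ and has the $s+1$ listed exponents, which determines it up to a scalar. Moreover $p$ consists of its first two terms. Hence $v(M)$ is a positive multiple of $t^dv_{s,m}$. For $s=1$ this gives the ray of $S_{e-1}(d+1)$. Therefore $A'_M$ and $A_M$ give the same rays as $\cA'$ and $\cA$, respectively.
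\end{remark}

\end{document}
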